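\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\p}{\mathsf{p}}
\newcommand{\q}{\mathsf{q}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\torso}{\mathsf{torso}}
\newcommand{\folio}{\mathsf{folio}}
\newcommand{\cobs}{\mathsf{cobs}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Hf}{\mathfrak{H}}

\title{Universal Obstructions without the $\omega^2$-WQO Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

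\begin{document}
\maketitle

\begin{abstract}
\noindent
Paul, Protopapas, and Thilikos proved that every monotone graph parameter has a finite universal obstruction, provided that the underlying relation is an $\omega^2$-well-quasi-ordering. For minors and for immersions this hypothesis is an open conjecture. We prove unconditional versions of their theorem for both relations. Every monotone parameter has a finite universal obstruction up to constant congestion. No congestion is needed if the parameter is stable under doubling all vertices (for minors) or all edges (for immersions). For minors, we also obtain exact finite obstructions for the parameters that measure a modulator to a minor-closed class by any stable parameter of its torso. This extends the known results on elimination distance and $\Hc$-treewidth. Finally, the hypothesis of the original theorem is necessary. Removing the congestion for all parameters is therefore equivalent to the conjecture, which remains open.
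\end{abstract}

\section{Introduction}

A graph has large treewidth exactly when it has a large grid as a minor \cite{GM5}. It has large pathwidth exactly when it has a large complete binary tree as a minor \cite{GM1}. Many other parameters obey a law of the same shape, with finitely many sequences of graphs in place of the grids or the trees. We ask how much of this law can be proved for all parameters at once.

\paragraph{Universal obstructions and order theory.}
Paul, Protopapas, and Thilikos \cite{PPT} made the question precise. A \emph{parameter} maps graphs to $\N\cup\{\infty\}$. We write $\p\preceq\q$ if there is $f\colon\N\to\N$ such that $\q(G)\le n$ implies $\p(G)\le f(n)$. Given a quasi-ordering $\leqslant$ on graphs, a \emph{parametric graph} $\mathscr H$ is a sequence $\mathscr H_0\leqslant\mathscr H_1\leqslant\cdots$. A finite set $\Hf$ of parametric graphs defines the parameter
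\[
\p_\Hf(G)=\inf\{n\mid \mathscr H_n\not\leqslant G\text{ for all }\mathscr H\in\Hf\},
\]
and $\Hf$ is a \emph{finite universal obstruction} for $\p$ if $\p_\Hf\preceq\p\preceq\p_\Hf$. (In \cite{PPT}, $\Hf$ must also be an antichain. This is achieved by discarding redundant members.) The main existence theorem of \cite{PPT} is the following.
\begin{equation}\label{old}
\parbox{0.85\textwidth}{\sl If $\leqslant$ is an $\omega^2$-well-quasi-ordering, then each $\leqslant$-monotone parameter admits a finite universal obstruction.}
\end{equation}

The hypothesis of \eqref{old} is known for neither minors nor immersions; see \cite{Geo} for the current state of the problem for minors. Thomas \cite{Thomas} proved it for minors of graphs of treewidth at most any fixed $k$. On all graphs, finiteness has been proved for particular families, notably for deletion distance, elimination distance, and treewidth relative to a minor-closed class $\Hc$ \cite{PPTW}, and for small limiting densities \cite{KMT}. The conclusion of \cite{PPT} asks for further families with an unconditional answer.

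\paragraph{All parameters, up to congestion.}
For minors, the \emph{blow-up} $G^{(c)}$ is the strong product $G\boxtimes K_c$. For immersions, graphs may have parallel edges, and $G^{(c)}$ is obtained by replacing each edge with $c$ parallel edges. Thus $H\leqslant G^{(c)}$ says that $G$ contains $H$ when each vertex, respectively each edge, may be used $c$ times. Put $\p^{(c)}(G)=\p(G^{(c)})$, and call $\p$ \emph{stable} if $\p^{(2)}\preceq\p$.

\begin{theorem}\label{main}
Let $\leqslant$ be the minor or the immersion relation, and let $\p$ be any $\leqslant$-monotone parameter.
\begin{enumerate}
\item There are a finite set $\Hf$ of parametric graphs and an integer $c$ such that $\p_\Hf\preceq\p\preceq\p_\Hf^{(c)}$.
\item If $\p$ is stable, then $\p$ has a finite universal obstruction.
\end{enumerate}
\end{theorem}

Stable parameters include order, vertex integrity, treedepth, pathwidth, and treewidth for minors, and degree, cutwidth, and carving width for immersions. The theorem extends to class properties (Theorem~\ref{properties}).

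\paragraph{Modulator parameters.}
For minors, exact finiteness holds well beyond stable parameters. For $X\subseteq V(G)$, let $\torso(G,X)$ be the graph on $X$ in which two vertices are adjacent if some path of $G$ with no internal vertex in $X$ joins them. Define
\[
(\q\triangleright\rr)(G)=\min_{X\subseteq V(G)}\ \max\big(\{\q(\torso(G,X))\}\cup\{\rr(C)\mid C\text{ is a component of }G-X\}\big).
\]
Let $\chi_\Hc$ be $0$ on a class $\Hc$ and $\infty$ elsewhere. Then $\tw\triangleright\chi_\Hc$ is $\Hc$-treewidth, and treedepth in place of $\tw$ gives elimination distance to $\Hc$.

\begin{theorem}\label{modulators}
Let $\q$ be a stable minor-monotone parameter. Then $\q\triangleright\rr$ has a finite minor-universal obstruction in each of the following cases.
\begin{enumerate}
\item $\rr=\chi_\Hc$ for a minor-closed class $\Hc$.
\item $\rr$ is minor-monotone, is unbounded on planar graphs, and has a finite minor-universal obstruction.
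\end{enumerate}
\end{theorem}

The first case includes $\Hc$-pathwidth for every $\Hc$. In the second case $\rr$ need not be stable: it may be, for instance, the biconnected pathwidth discussed in \cite{PPT}.

\paragraph{What remains conditional.}
We do not prove the $\omega^2$-well-quasi-ordering conjecture. The following converse of \eqref{old} shows that it is equivalent to taking $c=1$ for every parameter in Theorem~\ref{main}.

\begin{theorem}\label{converse}
A quasi-ordering $\leqslant$ on graphs is an $\omega^2$-well-quasi-ordering if and only if every $\leqslant$-monotone parameter has a finite universal obstruction.
\end{theorem}

\paragraph{Methods and earlier work.}
We show that, with easy exceptions, a closed class lies in a blow-up of its intersection with one fixed better-quasi-ordered class.

For minors the fixed class consists of the forests. The form needed for Theorem~\ref{main} also follows from \cite{GM1} and a theorem of Bourneuf, Joret, Micek, Milani\v c, and Pilipczuk \cite{BJMMP}: a connected graph of bounded pathwidth has a tree decomposition of bounded width indexed by a spanning tree. For Theorem~\ref{modulators} we prove a version for rich models. Such models are used, for example, by Hodor, La, Micek, and Rambaud \cite{HLMR}, whose path partitions of graphs with no rich star are close in spirit to Lemma~\ref{slabs}.

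For immersions forests do not suffice, and we use trees of walls and thick cliques. That proof starts from the decomposition along small edge cuts of \cite{DMMS,Wollan} and uses the rooted grid theorem of \cite{MSW}.

\section{Background concepts}

\subsection{Order theory}

\paragraph{Class obstructions.}
A class is \emph{closed} if it is downward closed under $\leqslant$. An \emph{ideal} is a non-empty directed closed class. A \emph{class property} $\CP$ is a set of closed classes that contains all closed subclasses of its members. We write $\cobs(\CP)$ for the set of minimal closed classes outside $\CP$. We write $\cobs(\p)$ when $\CP$ consists of the classes on which $\p$ is bounded.

\begin{proposition}[\cite{PPT}]\label{framework}
Let $\leqslant$ be a well-quasi-ordering on graphs, and let $\p,\q$ be monotone.
\begin{enumerate}
\item Every closed class outside a class property $\CP$ contains a member of $\cobs(\CP)$.
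\item $\p\preceq\q$ if and only if $\p$ is bounded on every closed class on which $\q$ is bounded.
\item Every member of $\cobs(\p)$ is the closure of a parametric graph.
\item For finite $\Hf$, the parameter $\p_\Hf$ is unbounded on a closed class if and only if that class contains the closure of a member of $\Hf$.
\end{enumerate}
In particular, $\p$ has a finite universal obstruction if and only if $\cobs(\p)$ is finite.
\end{proposition}

A well-quasi-ordering is an \emph{$\omega^2$-well-quasi-ordering} if its downward closed sets are well-quasi-ordered by inclusion. It is equivalent to require this only of its ideals; see \cite{PPT}.

\paragraph{Better-quasi-orderings.}
An \emph{array} is a map $f$ from the infinite subsets of an infinite set $M\subseteq\N$ to a quasi-order, such that each value $f(X)$ is determined by a finite initial segment of $X$. Put $X^+=X\setminus\{\min X\}$. The array is \emph{bad} if $f(X)\not\leqslant f(X^+)$ for all $X$. A \emph{better-quasi-ordering} is one with no bad array; it is an $\omega^2$-well-quasi-ordering. \emph{Restricting} an array means replacing $M$ with an infinite subset. Finite sequences are compared by Higman's order.

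\begin{proposition}[Nash-Williams; see \cite{Simpson}]\label{bqo}
\leavevmode
\begin{enumerate}
\item An array with finitely many values has a constant restriction. An array in $\N$ has a restriction that is constant or satisfies $f(X)<f(X^+)$ throughout.
\item After restricting a bad array $f$ of finite sequences, one can choose an entry of each $f(X)$ so that these entries form a bad array.
\item Let $\sqsubset$ be a well-founded strict partial order contained in $\leqslant$. If there is a bad array, then there is a bad array $f$ for which no bad array $f'$, defined on the domain of a restriction of $f$, satisfies $f'(X)\sqsubset f(X)$ throughout.
\end{enumerate}
\end{proposition}

\subsection{Graph theory}

Graphs are finite and loopless. A vertex set is \emph{connected} if it is non-empty and induces a connected graph. In a connected graph, any non-empty collection of disjoint connected sets can be \emph{grown} to a partition into connected sets, by adding one vertex at a time. A \emph{model} of $H$ consists of disjoint connected \emph{branch sets}, one for each vertex of $H$, that are adjacent whenever the vertices are. An \emph{immersion} maps vertices injectively to vertices and edges to edge-disjoint paths with the corresponding ends.

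Both relations are well-quasi-orderings \cite{GM20,GM23}. For both, $H\leqslant G$ implies $H^{(c)}\leqslant G^{(c)}$, and $(G^{(c)})^{(d)}=G^{(cd)}$. A minor-closed class of unbounded treewidth contains all planar graphs \cite{GM5}.

\begin{proposition}[\cite{Thomas}]\label{thomas}
For each $k$, the graphs of treewidth at most $k$ are better-quasi-ordered by minors.
\end{proposition}

\begin{proposition}[\cite{PPTW}]\label{htw}
For each minor-closed class $\Hc$, the parameter $\tw\triangleright\chi_\Hc$ has a finite minor-universal obstruction.
\end{proposition}

\paragraph{Tangles and grids.}
A \emph{tangle of order $N$} designates a \emph{small side} of each separation of order less than $N$, so that no three small sides cover the graph. The \emph{rank} of a vertex set is the least order of a separation whose small side contains it, or $N$ if there is none. This is the rank function of a matroid \cite{GM10}.

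\begin{proposition}[\cite{MSW}]\label{rootedgrid}
For each $g$ there is $N$ with the following property. Let $Z$ be independent in a tangle of order at least $N$, with $|Z|\le g$. Then there is a model of the $g\times g$ grid in which each of the first $|Z|$ branch sets of the top row contains a vertex of $Z$.
\end{proposition}

The next fact is standard. One draws $H$ on a fine grid, uses extra rows to shift the $s$ strands, and recalls that a subcubic minor is a topological minor.

\begin{observation}\label{routing}
Let $H$ be a subcubic graph drawn in a closed half-plane, meeting the boundary in exactly $s$ of its leaves. There is $g(H)$ with the following property. Take a model of a grid with at least $g(H)$ rows and columns, and $s$ further vertices adjacent to $s$ distinct branch sets of the top row. Their union contains a subdivision of $H$ that maps the $s$ leaves to these $s$ vertices in left-to-right order.
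\end{observation}

\section{Rich sets and forests}\label{forests}

A \emph{rich family} in $G$ is a family $\Fc$ of connected sets that contains every connected superset of each of its members. A \emph{transversal} is a set meeting all members. A model is \emph{rich} if all its branch sets belong to $\Fc$. We say that $\Fc$ has \emph{ratio $w$}, where $w\ge1$, if for every $n$, each subfamily with no $n+1$ disjoint members has a transversal of size at most $wn$. This passes to subfamilies.

\begin{observation}\label{ratio}
If $\Fc$ has a transversal $X$ with $\tw(\torso(G,X))<w$, then $\Fc$ has ratio $w$.
\end{observation}
\begin{proof}
Fix a tree decomposition of the torso with bags of size at most $w$. For $A\in\Fc$, the set $A\cap X$ is connected in the torso, so the bags meeting it form a subtree. Intersecting members give intersecting subtrees, because the neighbourhood of each component of $G-X$ lies in one bag. Finally, a family of subtrees with no $n+1$ disjoint members is met by $n$ nodes.
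\end{proof}

Let $\Fc^+$ consist of the connected sets containing disjoint connected sets $A_1,A_2,A_3,C$ such that each $A_i$ belongs to $\Fc$ and is adjacent to $C$. It is a rich subfamily of $\Fc$. Put $\Fc_0=\Fc$ and $\Fc_{j+1}=\Fc_j^+$.

\begin{lemma}\label{binary}
Let $y\in Y\in\Fc_j$. Then $Y$ can be partitioned into a rich model of the complete binary tree of height $j$, with $y$ in the branch set of the root.
\end{lemma}
\begin{proof}
This is clear for $j=0$. Otherwise grow $A_1,A_2,A_3,C$ to a partition of $Y$. By symmetry, $y\in C\cup A_3$. Take $C\cup A_3$ for the root, and apply induction to $A_1$ and $A_2$, each with a neighbour of $C$ in the role of $y$.
\end{proof}

If $V(G)\notin\Fc^+$, the graph can instead be cut into a row of \emph{slabs}. Put $\kappa(w)=4w^2+7w$.

\begin{lemma}\label{slabs}
Let $\Fc$ have ratio $w$, and suppose that $V(G)\in\Fc\setminus\Fc^+$. There are a partition of $V(G)$ into sets $U_1,\dots,U_m\in\Fc$ and a set $X\subseteq V(G)$ such that
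\begin{enumerate}
\item consecutive sets $U_s$ are adjacent, and no other two are, except possibly $U_1$ and $U_m$;
\item $|X\cap U_s|\le\kappa(w)$ for every $s$;
\item every component of $G-X$ lies in some $U_s$ and does not belong to $\Fc$.
\end{enumerate}
\end{lemma}
\begin{proof}
In a partition of $V(G)$ into members of $\Fc$, no part is adjacent to three others. Every such partition can therefore be numbered as in the first item.

Grow a largest family of disjoint members of $\Fc$ to a partition $V_1,\dots,V_n$, numbered in this way. A union of $i$ parts contains at most $i$ disjoint members of $\Fc$. If $n<2(w+2)$, take one slab and a smallest transversal.

Otherwise choose at least two parts, called \emph{anchors}, so that between any two cyclically consecutive anchors there are at least $w+1$ and at most $2w+2$ parts. Call the union $D$ of these intermediate parts a \emph{gap}. A path in $G[D]$ from the first to the last part of $D$ meets every part of $D$. Suppose there were $w+1$ disjoint such paths. The unions of one path and one part of $D$ would be pairwise intersecting members of $\Fc$, so $w$ vertices would meet them all. But $w$ vertices miss some path and some part. By Menger's theorem, at most $w$ vertices of $D$ therefore meet all such paths. Let $C$ be the union of these sets over all gaps.

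Distinct anchors lie in distinct components of $G-C$. Contract the components of $G-C$, grow those containing anchors to a partition, and undo the contractions. The resulting sets are the slabs. A slab contains one anchor and avoids the others, so it lies within that anchor and its two neighbouring gaps. It thus meets at most $4w+5$ parts and contains at most $2w$ vertices of $C$. Form $X$ by adding to $C$, in each slab, at most $w(4w+5)$ vertices meeting all members of $\Fc$ inside that slab.
\end{proof}

\begin{lemma}\label{richtree}
Let $\Fc$ have ratio $w$, and suppose that $V(G)\in\Fc\setminus\Fc_j$. There are a tree $T$ with a rich model in $G$ and a transversal $X^*$ such that $\torso(G,X^*)$ has a tree decomposition indexed by $T$ with bags of size at most $5j\kappa(w)$.
\end{lemma}
\begin{proof}
We use induction on $j$; the case $j=0$ is vacuous. We may assume that $V(G)\in\Fc_{j-1}$. Apply Lemma~\ref{slabs} to $\Fc_{j-1}$. For each component $Y$ of $G-X$ that belongs to $\Fc$, induction gives a tree $T_Y$ and a transversal $X_Y$ in $G[Y]$. Then $X^*=X\cup\bigcup_YX_Y$ is a transversal of $\Fc$.

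In each slab $U_s$, grow the branch sets of all the trees $T_Y$ with $Y\subseteq U_s$ to a partition of $U_s$. If there are none, use $U_s$ as the only part. Extend the union of these trees to a spanning tree $T_s$ of the quotient of $G[U_s]$ by this partition. Join $T_s$ to $T_{s+1}$ using one edge between $U_s$ and $U_{s+1}$. This gives a tree $T$ with a rich model.

To the bag of each node of $T_s$, taken to be empty for a new node, add
\[
X\cap(U_1\cup U_{s-1}\cup U_s\cup U_{s+1}\cup U_m),
\]
where $U_0=U_{m+1}=\emptyset$. Every vertex of $X^*$ now occupies a subtree. Consider an edge of the torso and a path witnessing it. If both ends lie in one $X_Y$, the path lies in $Y$ and an old bag covers the edge. If just one end lies in $X_Y$, the other is a neighbour of $Y$ and belongs to every bag of $T_Y$. If both ends lie in $X$, the interior of the path lies in one slab, so both ends belong to every bag of some $T_s$.
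\end{proof}

\begin{theorem}\label{forestapprox}
Suppose that each graph $G$ of a class $\Cc$ carries a rich family with a transversal whose torso has treewidth less than $w$. Let $\Tc$ be the class of forests that have a rich model in some member of $\Cc$. There is $c$ such that each $G\in\Cc$ has a transversal $X$ for which $\torso(G,X)$ is a minor of $F^{(c)}$ for some $F\in\Tc$.
\end{theorem}
\begin{proof}
A graph with a decomposition indexed by a forest $F$, with bags of size at most $c$, is a minor of $F^{(c)}$. So $c=w$ works if $\Tc$ contains all forests. Otherwise the minor-closed class $\Tc$ omits the complete binary tree of some height $j$. By Lemma~\ref{binary}, no component of any $G\in\Cc$ belongs to $\Fc_j$. Apply Observation~\ref{ratio} and Lemma~\ref{richtree} to each component that belongs to $\Fc$.
\end{proof}

\section{Immersions and bushes}\label{bushes}

Throughout this section $\leqslant$ is the immersion relation.

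\subsection{Fragments and bushes}

A \emph{fragment} is a connected graph in which some leaves, possibly none, are distinctly named \emph{terminals}. The edges at terminals are its \emph{ports}. An immersion of fragments maps each terminal to the terminal of the same name, and non-terminals to non-terminals. We regard a connected set $Y\subseteq V(G)$ as a fragment, by giving each edge that leaves $Y$ a terminal of its own.

Fix an integer $h\ge1$. The \emph{folio} of a fragment is the set of fragments with at most $h$ edges that are immersed in it. The \emph{type} of a fragment consists of its number of ports and its folio, after numbering the ports arbitrarily. For each bound on the number of ports there are finitely many types.

To \emph{glue} two disjoint fragments, delete one terminal of each and join their two neighbours by an edge. We always glue along a tree, and we may also delete terminals.

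\begin{observation}\label{glue}
Let $B$ and $G$ be obtained by the same gluings from fragments $B_i$ and $G_i$. If $\folio(B_i)\subseteq\folio(G_i)$ for all $i$, then $\folio(B)\subseteq\folio(G)$.
\end{observation}
\begin{proof}
The new edges are bridges. An immersed fragment $H$ either lies on one side of such a bridge, or is cut by it into two fragments with at most $|E(H)|$ edges each. So the trace of $H$ in each $B_i$ is empty or belongs to $\folio(B_i)$. Transfer each trace to $G_i$.
\end{proof}

Let $W_m$ be obtained from the $m\times m$ grid by adding a port at each vertex of the top row and splitting each vertex of degree four, in the plane, into two adjacent vertices of degree three. Fix $2=m_1<m_2<\cdots$ such that $m_{i+1}\ge g(H)$ for every $H$ obtained from $W_{m_i}$ by deleting terminals. A \emph{wall} is some $W_{m_i}$ with any subset of its ports. A \emph{cluster} is a graph $K_r^{(m)}$, with $r,m\ge1$, with any ports attached. A \emph{bush} is obtained by gluing walls and clusters, called its \emph{cores}. In particular, trees are bushes.

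\begin{lemma}\label{bushbqo}
Disjoint unions of bushes without terminals are better-quasi-ordered by immersion.
\end{lemma}
\begin{proof}
Every bush without terminals is obtained from a bush with one terminal by deleting that terminal. By Proposition~\ref{bqo}(2), it thus suffices to treat bushes with one terminal, each given with its cores. The \emph{root core} carries the terminal, and the \emph{branches} are the one-terminal bushes glued to it. A branch is immersed in the whole bush. Let $\sqsubset$ be the transitive closure of being a branch, and suppose that $f$ is a bad array as in Proposition~\ref{bqo}(3).

After restricting $f$, one of the following holds for all $X$, concerning the root cores of $f(X)$ and $f(X^+)$:
\begin{itemize}
\item both are clusters, and the edge multiplicity does not decrease;
\item they are the same wall, with the same ports and the terminal in the same place;
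\item both are walls, and the second is larger.
\end{itemize}
Associate a pair of finite sequences with $f(X)$. For a cluster, the first lists the branches at the neighbour of the terminal. The second lists, for each other vertex of the cluster, the sequence of its branches. For a wall, list the branches to the left and to the right of the terminal.

If the pair of $X$ is below the pair of $X^+$ in both coordinates, then $f(X)\leqslant f(X^+)$; in the third case this uses Observation~\ref{routing}. So, after restricting again, one coordinate forms a bad array. One or two applications of Proposition~\ref{bqo}(2) give a bad array of branches, a contradiction.
\end{proof}

\paragraph{Approximations.}
An \emph{approximation} of a fragment $G$ is a bush $B$ with the same terminals such that
\[
V(G)\subseteq V(B)\qquad\text{and}\qquad\folio(B)\subseteq\folio(G),
\]
together with a \emph{route} for each edge of $G$, that is, a path in $B$ between its ends. The \emph{load} of an edge of $B$ is the number of routes using it. The \emph{trunk} of $B$ consists of the edges that lie on a path between two terminals. In an \emph{$(a,c)$-approximation}, all loads are at most $c$, and loads on the trunk are at most $a$. We track the trunk separately because gluing will add load only there. Routes described below as walks are always shortened to paths.

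\subsection{Partitions of bounded width}

A partition of a connected set $Y$ into connected sets has \emph{width at most $w$} if each part has at most $w$ ports, and the parts are the leaves of a subcubic tree such that, for each edge of the tree, at most $w$ edges of $G[Y]$ join its two sides.

\begin{lemma}\label{width}
For all $w,b$ there is $\gamma=\gamma(h,w,b)$ with the following property. Let $Y$ have at most $b$ ports and a partition of width at most $w$ whose parts have $(a,c)$-approximations. Then $Y$ has an $(a+\gamma,\max\{c,a+\gamma\})$-approximation.
\end{lemma}
\begin{proof}
We first describe a construction that applies to any partition into connected sets. Choose a spanning tree of the quotient multigraph, and join the ends of each quotient edge by their path in the tree. Suppose that each part lies on at most $\gamma'$ of these paths. Glue the approximations of the parts along the tree, and delete the terminals of the other quotient edges. By Observation~\ref{glue}, the folio of the result is contained in that of $Y$. Route a quotient edge by joining its two old routes along its tree path, crossing each bush from port to port. This adds at most $\gamma'$ to the loads on old trunks and nothing elsewhere, and the gluing edges have load at most $\gamma'$. The new trunk consists of gluing edges and edges of old trunks. So the conclusion holds with $\gamma'$.

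Now let $Q$ be the quotient by the given partition, and let $T$ be the subcubic tree witnessing its width. We may assume that there are at least two parts. The graph $Q$ has maximum degree at most $w$. It has treewidth less than $3w$: put into the bag of a node of $T$ the ends of the edges of $Q$ whose paths in $T$ contain that node. The number of types of parts is bounded in terms of $h$ and $w$. We use induction on the number of types present, for all $b$ simultaneously. Let $\Fc$ consist of the connected sets of $Q$ that contain all these types. It has ratio $3w$. Put $\kappa=\kappa(3w)$.

\smallskip\noindent\emph{Case 1: $V(Q)\notin\Fc_j$.}
We find a constant $\gamma$, depending also on $j$, by induction on $j$ and for all $b$. For $j=0$ a type is missing, and the outer induction applies. For $j>0$ we may assume that $V(Q)\in\Fc_{j-1}$, and we apply Lemma~\ref{slabs} to $\Fc_{j-1}$. Each component of $Q-X$ has at most $b+3\kappa w$ ports and lies outside $\Fc_{j-1}$, so it has an approximation by induction.

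Contract these components. Take a spanning tree of each slab, and one edge between each two consecutive slabs. Every remaining edge is incident with $X$. Its tree path stays in one slab or in two consecutive slabs, unless it joins the first and last slabs. The construction above therefore applies with $\gamma'=5\kappa w$.

\smallskip\noindent\emph{Case 2: $V(Q)\in\Fc_j$, where $j$ is large in terms of $h,w,b$.}
By Lemma~\ref{binary}, $V(Q)$ is partitioned into a rich model of the complete binary tree of height $j$. Some subtree rooted at depth $b+1$ contains no end of a port of $Y$. The rest of $Y$ is connected. It contains a tree $S$ joining the ports of $Y$ and an edge $e$ that enters the root set of this subtree.

For each leaf set $L$ of the subtree and each type $\lambda$, choose a path in $Q$ that enters $L$ from its parent set, stays in $L$, and ends at a part of type $\lambda$. Let $\pi_L(\lambda)$ be the number of the port through which it enters that part. There are boundedly many possible functions $\pi_L$. If the leaves of a complete binary tree of height $ns$ have $s$ colours, then it contains a subdivided complete binary tree of height $n$ whose leaves are original leaves of one colour. So we find such a tree of height $2h+2$ whose leaves all have the same function $\pi$.

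Build $B$ from a new copy of $S$ by attaching $T$ through $e$, at a vertex subdividing an edge of $T$. Replace each leaf of $T$ with the approximation of the corresponding part, glued at port $\pi(\lambda)$, where $\lambda$ is its type. Delete the other terminals of these approximations. Route the edges of $Q$ through $T$, and the ports of $Y$ through $T$ and $S$. The loads on $T$ and $S$ are at most $w+b$. Old loads increase by at most $w$, and only on old trunks. The new trunk lies in $S$.

It remains to check the folio. A member $H$ of $\folio(B)$ has at most $h+1$ vertices. Consider the least subtree of $T$ containing the attachment vertex, the vertices of $H$ in $T$, and the leaves whose bushes $H$ uses. After suppressing its other vertices of degree two, it is a rooted tree of height at most $2h+2$, with at most two children per node. The monochromatic tree gives a subdivision of it in $Y$, attached to $S$ through $e$. Its leaves can be taken to be distinct parts of any prescribed types $\lambda$, entered through port $\pi(\lambda)$ and otherwise untouched. By Observation~\ref{glue}, $H\in\folio(Y)$.
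\end{proof}

\subsection{Rooms}

Fix $t\ge2$ and put $k=t^2$. Let $G$ be connected with $K_t\not\leqslant G$. Root a Gomory--Hu tree of $G$ \cite{GH}. This is a tree on $V(G)$ in which the two sides of each edge $uv$ form a minimum $u$--$v$ edge cut of $G$; both sides are therefore connected in $G$. The \emph{pieces} are $V(G)$ and the lower sides of those tree edges whose cuts have size less than $k$. Each piece is connected and has fewer than $k$ ports.

The \emph{children} of a piece $Y$ are the maximal pieces properly contained in it. Its other vertices are its \emph{own} vertices. These are pairwise $k$-edge-connected, so there are fewer than $t$ of them. Indeed, given $t$ of them, Menger's theorem yields $t-1$ paths from one to each of the others, all edge-disjoint, and these combine to an immersion of $K_t$.

Let $Q_Y$ be obtained from $G[Y]$ by contracting each child. Label each child by its type, and give each own vertex a private label. The number of labels in $Q_Y$ is at most some $\ell=\ell(h,t)$. We identify subsets of $V(Q_Y)$ with the corresponding subsets of $V(G)$. A connected set $R\subseteq V(Q_Y)$ is an \emph{$N$-room} if one of the following holds, where only the labels occurring in $R$ are considered.
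\begin{itemize}
\item[(V)] $R$ has an own vertex $v$ such that no edge cut of $Q_Y[R]$ of size less than $N$ separates $v$ from all vertices with some other label.
\item[(W)] $R$ has no own vertex, and $Q_Y[R]$ has a tangle of order $N$ in which no small side contains all vertices with some label.
\end{itemize}
The point of the next lemma is that its bound on the trunk does not depend on $a$.

\begin{lemma}\label{room}
For each $b$ there is $N(b)$, depending also on $h$ and $t$, with the following property. Let $R$ be an $N(b)$-room with at most $b$ ports, and suppose that the children in $R$ have $(a,c)$-approximations. Then $R$ has a $(k+b,\max\{c,a+k,k+b\})$-approximation.
\end{lemma}
\begin{proof}
In both cases the bush will consist of a central core, trees joining the terminals to it, and the approximations of the children. Each of these approximations is glued to the central core at one port, and its other terminals are deleted. It therefore lies outside the new trunk. Fewer than $k$ routes are extended to the glued port, along the old trunk, so its loads are at most $\max\{c,a+k\}$. It remains to build the rest of the bush with loads at most $k+b$, and to check the folio.

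\smallskip\noindent\emph{Case (V).}
Put $L=b+k(h+1)$ and require $N(b)\ge k\ell L$. We claim that $Q_Y[R]$ has paths starting at $v$, with $L$ of them ending at each other label, such that no two share an edge or a child. Otherwise, by the max-flow min-cut theorem, fewer than $\ell L$ edges and children meet all paths from $v$ to some label. Replacing each such child with its incident edges contradicts (V).

Let $D$ consist of $v$ and the vertices of these paths; it contains all own vertices of $R$. Join the ends of the ports of $R$ to $D$ by a forest with at most $b$ trees, each having exactly one vertex in $D$. If that vertex is a child, discard the unique path through it, and add to the forest the segment of this path leading back towards $v$ as far as the first own vertex. Expanding children into trees gives a forest $S$ in $G$ that contains the ports and has exactly one own vertex in each component. It shares no edge and no child with the remaining paths.

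At least $k(h+1)$ paths remain for each label. For each child label $\lambda$, some $h+1$ of them enter their final children through the same port $\pi(\lambda)$. The paths to the own vertices combine to an immersion of $K_r^{(h)}$ on the $r<t$ own vertices of $R$.

The central core is $K_r^{(m)}$ on the own vertices, where $m>|E(G)|$. Attach a copy of $S$, with new non-own vertices. Glue the approximation of each child with label $\lambda$ to $v$ at port $\pi(\lambda)$. Each route can use a private edge of the cluster, so the loads are as required. A member of the folio of this bush enters at most $h+1$ children and needs at most $h$ edges of the cluster. By the preceding paragraph and Observation~\ref{glue}, it is immersed in $R$.

\smallskip\noindent\emph{Case (W).}
There are finitely many fragments with at most $h$ edges and linearly ordered terminals. For each that is immersed in some wall with its terminals in order, fix one such wall having only those terminals. Let $g_0$ be the largest value of $g(\cdot)$ in Observation~\ref{routing} over these walls.

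Put $L=b+2+k(h+1)(\ell+b)$. Choose $g$ large in terms of $\ell,L,b,g_0$, and then $N(b)$ large in terms of $g$. The vertices with any one label have rank $N(b)$, so there is an independent set $Z$ with $L$ vertices of each label. Apply Proposition~\ref{rootedgrid}, and grow the resulting model of the $g\times g$ grid to a partition of $R$ in $Q_Y$.

Choose a band of $g_0$ consecutive rows below the top row that contains no end of a port of $R$. For $i\ge3$, let $D_i$ be the part of column $i$ above the band. Let $D_2$ consist of column $1$, the part of column $2$ above the band, and all rows below the band. The sets $D_2,\dots,D_g$ are connected. They are adjacent, in this order, to the top branch sets of the band with column $1$ removed.

Call $D_i$ \emph{special} if it contains an end of a port. In each special set, choose a tree of $G$ joining its ports and the edge down to the band. For each label, at least $k(h+1)(\ell+b)$ non-special sets $D_i$ with $i\ge3$ contain a vertex of $Z$ with that label. In each, choose a path from the edge down to the band to that vertex. For each label $\lambda$, some $(h+1)(\ell+b)$ of these paths enter their final children through the same port $\pi(\lambda)$.

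Divide their columns into $\ell+b$ consecutive groups of size $h+1$, and discard the groups whose span contains a special column. At least $\ell$ groups remain for each label. We can now select one group for each label so that the spans are pairwise disjoint: select the group that ends first, discard its label and the at most one group of each other label that overlaps it, and repeat.

The central core is a very large wall. Glue to it new copies of the special trees and the approximations of all children in $R$. Put the children with label $\lambda$ at consecutive ports, glued at $\pi(\lambda)$. Order these blocks and the trees as the selected groups and the special columns are ordered. Each route through the wall uses the columns of its two ends and a private row, so the loads are at most $k+b$.

A member of the folio of this bush enters at most $h+1$ children of each block. Assign them, in order, to the children of the corresponding group. By the choice of $g_0$, its trace in the wall can be realized in the band, after expanding the children there. By Observation~\ref{glue}, it is immersed in $R$.
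\end{proof}

We take $N(b)$ to be non-decreasing. A \emph{room} is an $N(b)$-room, where $b$ is its number of ports. A single own vertex is a room. The next proof adapts the usual recursive construction of a decomposition in the absence of a highly connected set.

\begin{lemma}\label{decompose}
There is $w=w(h,t)$ such that every piece has a partition of width at most $w$ into rooms, each belonging to that piece or to a piece inside it.
\end{lemma}
\begin{proof}
We show that a connected set $R\subseteq V(Q_Y)$ with at most $b$ ports can be divided into rooms and single children by repeated bipartition, so that the number of edges of $G$ leaving any set that arises is bounded in terms of $h,t,b$. The lemma follows by applying this to $V(Q_Y)$ with $b=k$, and continuing in the same way inside each single child.

We use induction on the number of labels in $R$, and may assume that $R$ is not a room. Put $N=N(b)$ and $M=3kN$. For $A\subseteq R$, let $d(A)$ count the edges between $A$ and $R\setminus A$. Call $U\subseteq R$ \emph{splittable} if it has a bipartition $U_1,U_2$ with $d(U_1),d(U_2)<d(U)$.

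\smallskip\noindent\emph{Claim. If $U$ is not splittable and $d(U)\ge2M$, then for some label $\lambda$ of $R$ there is $S\subseteq U$ with $d(S)<M$ that contains all vertices of $U$ with label $\lambda$.}

\smallskip
Let $\mu(A)$ count the edges between $U$ and $R\setminus U$ whose end in $U$ lies in $A$. Then $\mu(R)=d(U)$ and $d(A\cap U)\le d(A)+\mu(A)$. Since $U$ is not splittable,
\begin{equation}\label{linked}
\min\{\mu(A),\mu(R\setminus A)\}\le d(A)\qquad\text{for all }A\subseteq R.
\end{equation}
If the claim fails, no set $A$ with $d(A)+\mu(A)<M$ contains all vertices of $R$ with some label.

Suppose that $R$ has an own vertex $v$. By \eqref{linked}, each cut of size less than $N$ has a side $A$ with $d(A)+\mu(A)<M$. The other side contains every label, and in particular it contains $v$. Hence (V) holds.

Suppose that $R$ has no own vertex, so all degrees in $Q_Y[R]$ are less than $k$. For a separation $(A,A')$ of order less than $N$, the numbers $d(A)$, $d(A')$, and $\mu(A\cap A')$ are less than $kN$. By \eqref{linked}, one side has $\mu<2kN$; declare it small. As $\mu(R)\ge6kN$, this defines a tangle of order $N$. Each small side satisfies $d+\mu<M$, so (W) holds. Both outcomes contradict the assumption that $R$ is not a room. This proves the claim.

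\smallskip
Start with $U=R$. Stop at $U$ if it is a single vertex or misses a label of $R$. Otherwise use the first applicable rule.
\begin{itemize}
\item If $U$ is splittable, split it accordingly.
\item If $d(U)\ge2M$, split off the set $S$ of the claim. It is non-empty and proper, and $U\setminus S$ misses a label.
\item If $U$ contains a child, split off that child.
\item Otherwise $U=R$ consists of own vertices. Since (V) fails, it can be split along a cut of size less than $N$.
\end{itemize}
Each set that is split has $d<2M+k$, and each final set has $d<3M+k$. Divide each final set into its components, which does not increase $d$. Apply induction to the components that are not single vertices.
\end{proof}

\begin{theorem}\label{bushapprox}
Let $\Cc$ be an immersion-closed class that does not contain all graphs. There is $c$ such that every $G\in\Cc$ satisfies $G\leqslant B^{(c)}$ for some disjoint union of bushes $B\in\Cc$.
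\end{theorem}
\begin{proof}
Choose $t\ge2$ with $K_t\notin\Cc$. There are finitely many minimal graphs outside $\Cc$. For each union $H$ of components of one of them, there are finitely many minimal connected graphs in which $H$ is immersed. Let $h$ bound the numbers of edges of all these connected graphs.

Take $w$ from Lemma~\ref{decompose}, and put $a=k+w+\gamma(h,w,k)$ and $c=a+k$. We show, by induction on its size, that each piece of a connected member of $\Cc$ has an $(a,c)$-approximation. Partition it into rooms by Lemma~\ref{decompose}. The children in these rooms are smaller pieces. By Lemma~\ref{room}, each room has a $(k+w,c)$-approximation. Lemma~\ref{width} now gives an $(a,c)$-approximation of the piece.

Given $G\in\Cc$, let $B$ be the disjoint union of such approximations of its components. Then $G\leqslant B^{(c)}$. Suppose that a minimal graph outside $\Cc$ is immersed in $B$. Each component of $B$ receives a union $H$ of its components. By the choice of $h$, some member of the folio of that bush contains $H$. So the corresponding component of $G$ contains $H$ too. This gives $G\notin\Cc$, a contradiction.
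\end{proof}

\section{Finite universal obstructions}

\subsection{Class properties and parameters}

For a closed class $\Cc$, let $\Cc^{(c)}$ be the closure of $\{G^{(c)}\mid G\in\Cc\}$. A class property $\CP$ is \emph{stable} if $\Cc\in\CP$ implies $\Cc^{(2)}\in\CP$.

\begin{theorem}\label{properties}
Let $\CP$ be a class property for minors or for immersions.
\begin{enumerate}
\item There are a finite set $\mathbb O\subseteq\cobs(\CP)$ and an integer $c$ such that $\Cc^{(c)}$ contains a member of $\mathbb O$ for every closed class $\Cc\notin\CP$.
\item If $\CP$ is stable, then $\cobs(\CP)$ is finite.
\end{enumerate}
\end{theorem}
\begin{proof}
For minors, let $\Bc$ be the class of forests, and call a closed class \emph{large} if it contains all planar graphs. For immersions, let $\Bc$ consist of the disjoint unions of bushes, and call only the class of all graphs large. If $\Cc$ is large, then $\Cc^{(2)}$ contains all graphs. For minors, this is because the unions of row $i$ and column $i$ of an $n\times n$ grid give a model of $K_n$ in its $2$-blow-up.

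If $\Cc$ is not large, then for some $c(\Cc)$ every member of $\Cc$ is contained in $B^{(c(\Cc))}$ for some $B\in\Cc\cap\Bc$. For immersions this is Theorem~\ref{bushapprox}. For minors it is Theorem~\ref{forestapprox}, with all connected sets rich.

By Proposition~\ref{thomas} and Lemma~\ref{bushbqo}, the downward closed subsets of $\Bc$ are well-quasi-ordered. So there are finitely many non-large classes $\Cc_1,\dots,\Cc_s\in\cobs(\CP)$ such that each non-large $\Cc\in\cobs(\CP)$ contains some $\Cc_i\cap\Bc$. Then $\Cc_i\subseteq\Cc^{(c)}$ for $c=\max\{2,c(\Cc_1),\dots,c(\Cc_s)\}$. Let $\mathbb O$ consist of these classes and, if there is one, a large member of $\cobs(\CP)$. Proposition~\ref{framework}(1) gives the first item.

Now let $\CP$ be stable. Some blow-up of the closure of $\Cc_i\cap\Bc$ contains $\Cc_i$. This closure is therefore outside $\CP$, and by minimality it equals $\Cc_i$. Hence $\Cc_1,\dots,\Cc_s$ are the only non-large members of $\cobs(\CP)$. If there is a large member, then no large class belongs to $\CP$, so that member is the least large class.
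\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Theorem~\ref{properties} to the property that $\p$ is bounded, and use Proposition~\ref{framework}. Let $\Hf$ contain, for each member of $\mathbb O$, one parametric graph with that closure. Since $\p$ is unbounded on each member of $\mathbb O$, we have $\p_\Hf\preceq\p$. If $\p$ is unbounded on $\Cc$, then $\p_\Hf$ is unbounded on $\Cc^{(c)}$. Hence $\p\preceq\p_\Hf^{(c)}$. If $\p$ is stable, then so is the property, and $\cobs(\p)$ is finite.
\end{proof}

\paragraph{An algorithmic consequence.}
Fix a stable class property $\CP$ for either relation. By Theorem~\ref{properties} and the membership algorithm of \cite{PPT}, there is a polynomial-time algorithm that decides whether the class excluding a given finite set of graphs belongs to $\CP$. As in \cite{PPT}, the algorithm is shown to exist but is not constructed.

\subsection{Modulator parameters}

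In this subsection $\leqslant$ is the minor relation. Given a model of $H$ in $G$ and a set $X\subseteq V(G)$, let $X'$ consist of the vertices of $H$ whose branch sets meet $X$. Intersecting these branch sets with $X$ shows that
\begin{equation}\label{torsominor}
\torso(H,X')\leqslant\torso(G,X).
\end{equation}
Each component of $H-X'$ is a minor of a component of $G-X$. So $\q\triangleright\rr$ is minor-monotone whenever $\q$ and $\rr$ are.

\begin{proof}[Proof of Theorem~\ref{modulators}]
Put $\p=\q\triangleright\rr$ and $\mathsf t=\tw\triangleright\rr$. If $\q$ is bounded on planar graphs, then by stability it is bounded on all graphs. Then so is $\p$, and we are done. Otherwise $\tw\preceq\q$, and hence $\mathsf t\preceq\p$.

The set $\cobs(\mathsf t)$ is finite. In the first case this is Proposition~\ref{htw}. In the second case $\tw\preceq\rr$, so $\mathsf t$ is equivalent to $\tw$. A member of $\cobs(\p)$ on which $\mathsf t$ is unbounded belongs to $\cobs(\mathsf t)$. It remains to count the classes $\Cc\in\cobs(\p)$ on which $\mathsf t$ is bounded.

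In the first case, let $k\ge1$ bound the treewidth of the minimal graphs outside $\Hc$. In the second case, every member of $\cobs(\rr)$ is the planar class or has bounded treewidth; let $k\ge1$ bound the treewidth of those of the latter kind. This $k$ does not depend on $\Cc$, and it has the following property.
\begin{equation}\label{witness}
\parbox{0.85\textwidth}{\sl For each $m$ and all sufficiently large $n$, every $G\in\Cc$ with $\rr(G)>n$ has a minor $H$ with $\tw(H)\le k$ and $\rr(H)>m$.}
\end{equation}
This is clear in the first case. In the second, take for $H$ a late term of a member of a finite universal obstruction for $\rr$ whose closures form $\cobs(\rr)$. Since $\Cc$ has bounded treewidth, a member generating the planar graphs cannot be the one that occurs.

Fix $m$. Take $n\ge m$ as in \eqref{witness}, with $\mathsf t\le n$ on $\Cc$. In each $G\in\Cc$, call a connected set $Y$ rich if $\rr(G[Y])>n$. Theorem~\ref{forestapprox} applies. If $\q$ were bounded on the resulting class $\Tc$, then by stability $\p$ would be bounded on $\Cc$. So some forest $F$ with $\q(F)>m$ has a rich model in some $G\in\Cc$.

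In each branch set, choose a minor $H$ as in \eqref{witness} and contract the branch sets of $H$. Keep the edges of $H$ and a minimal set of further edges that makes the result connected. Between different branch sets of $F$, keep one edge for each edge of $F$. Delete everything else, and call the result $G'$. Every edge outside the graphs $H$ is a bridge, so $\tw(G')\le k$.

Consider any $X\subseteq V(G')$. If $X$ misses a branch set of $F$, then some component of $G'-X$ has $\rr>m$. Otherwise $F\leqslant\torso(G',X)$ by \eqref{torsominor}. Hence $\p(G')>m$.

Thus $\p$ is unbounded on the members of $\Cc$ of treewidth at most $k$. By minimality, all members of $\Cc$ have treewidth at most $k$. The classes under consideration form an antichain, so Proposition~\ref{thomas} shows that there are finitely many.
\end{proof}

\subsection{Necessity of the order-theoretic hypothesis}

\begin{proof}[Proof of Theorem~\ref{converse}]
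One direction is \eqref{old}. For the other, suppose that every monotone parameter has a finite universal obstruction.

Let $G_0,G_1,\dots$ be any sequence of graphs, and let $\mathcal U$ be its upward closure. Let $\p$ be $\infty$ on $\mathcal U$ and $0$ elsewhere, and let $\Hf$ be a finite universal obstruction for $\p$. There is $n$ such that $\p_\Hf\le n$ outside $\mathcal U$, while $\p_\Hf=\infty$ on $\mathcal U$. So $\mathcal U$ is the upward closure of the finite set $\{\mathscr H_n\mid\mathscr H\in\Hf\}$, and hence of finitely many terms $G_i$. It follows that $G_i\leqslant G_j$ for some $i<j$. Thus $\leqslant$ is a well-quasi-ordering.

Suppose that it is not an $\omega^2$-well-quasi-ordering. Its ideals are well-founded under inclusion, so they contain an infinite antichain $\Ic_0,\Ic_1,\dots$. Since ideals are directed, there are graphs $G_{i,n}\in\Ic_i$ that lie in no $\Ic_j$ with $j\le n$ and $j\ne i$. Define
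\[
\p(G)=\sup\big(\{0\}\cup\{n\mid G_{i,n}\leqslant G\text{ for some }i\}\big).
\]
This parameter is monotone and unbounded on every $\Ic_i$. For $j\ne j'$, it is at most $\max\{j,j'\}$ on $\Ic_j\cap\Ic_{j'}$. So each $\Ic_i$ contains a member of $\cobs(\p)$, and no member is contained in two of them. Hence $\cobs(\p)$ is infinite, a contradiction.
\end{proof}

\section{Conclusion}

For minors and immersions, the conclusion of \eqref{old} holds for all parameters up to constant congestion. It holds exactly for the stable parameters and for those of Theorem~\ref{modulators}.

Two limitations remain. The congestion in Theorem~\ref{main} depends on the parameter. Also, for minors, congestion two already erases the differences between classes of unbounded treewidth; this does not happen for immersions. A natural next step is to decide whether $c=2$ always suffices. By Theorem~\ref{converse}, the step after that is the $\omega^2$-well-quasi-ordering conjecture itself.

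\end{document}
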